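\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}^{sc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}

\title[Deforming curves on a quartic del Pezzo surface]
{Equations for deforming space curves lying on a quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a maximal family of smooth connected curves $C\subset\PP^4$ of
degree $d>8$ and genus $g\ge 2d-12$ on smooth quartic del Pezzo surfaces,
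with $h^1(\cI_C(2))=1$. A theorem of Nasu asserts that $\overline W$ is a
generically non-reduced irreducible component of the Hilbert scheme. We give
a short proof for $g>2d-12$, in which one polynomial identity replaces the
computation of cup products. We also show that the assertion is false in the
six remaining cases, where $g=2d-12$. In these cases, which include
$(d,g)=(14,16)$, the set $\overline W$ is an embedded component.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Hilb\PP^N$ for the Hilbert scheme of smooth connected curves in
$\PP^N$. Mumford \cite{Mumford62} found a generically non-reduced component
of $\Hilb\PP^3$ whose general member lies on a smooth cubic surface, and
Kleppe \cite{Kleppe87} and Ellia \cite{Ellia87} found many more. Nasu
\cite{Nasu06} and Mukai--Nasu \cite{MN09} explained such examples by computing
primary obstructions along a line on the surface. Nasu has since applied this
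method to curves in $\PP^4$ \cite{Nasu25} and in $\PP^5$ \cite{Nasu26}.

The main theorem of \cite{Nasu25}, Theorem~1.2 there, concerns a maximal
irreducible family $W$ of smooth connected curves $C\subset\PP^4$ of degree
$d$ and genus $g$, each lying on a smooth intersection $S$ of two quadrics.
It asserts that if
\begin{equation}\label{eq:hyp}
  d>8,\qquad g\ge 2d-12,\qquad h^1(\cI_C(2))=1,
\end{equation}
then $\overline W$ is an irreducible component of $(\Hilb\PP^4)_{\red}$ along
which $\Hilb\PP^4$ is generically non-reduced.

Our aim is a simpler proof. However, \emph{the statement is false when
$g=2d-12$}, so it cannot be proved in the whole range \eqref{eq:hyp}. We prove
it in all other cases and determine what happens on the boundary.

\begin{thm}\label{thm:main}
Let $W$ be as above, and assume that \eqref{eq:hyp} holds for some member of
$W$. Put $n:=d+g+25$, which is the dimension of $W$.
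\begin{enumerate}
\item If $g>2d-12$, then $\overline W$ is the support of a generically
non-reduced irreducible component of $\Hilb\PP^4$.
\item If $g=2d-12$, then the completed local ring of $\Hilb\PP^4$ at a general
member of $W$ is isomorphic to
\[
  k[[s_1,\dots,s_n,\xi,\eta]]/(\xi\eta,\eta^2).
\]
Hence $\overline W$ is not an irreducible component. It is an embedded
component, contained in a generically smooth component of dimension $n+1$.
\end{enumerate}
\end{thm}

In both cases the Hilbert scheme is non-reduced at the generic point of $W$.
Case (2) consists of six divisor classes, all with $d\le 18$
(Remark~\ref{rmk:six}). The first of them is \cite[Example~1.3]{Nasu25}.

\begin{ex}
Let $E\subset S$ be a line. The smooth members of $|-3K_S+2E|$ have degree
$14$ and genus $16$. As $S$ and $E$ vary they form a family of dimension $55$,
along which the Hilbert scheme has tangent spaces of dimension $57$. By
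Theorem~\ref{thm:main}(2), this family lies in a component of dimension $56$.
\end{ex}

The proof goes as follows. Let $q_1,q_2$ be the equations of $S$, and let
$y\in H^0(\cO_C(2))$ be a section that is not the restriction of a quadric.
Linear algebra reduces the problem to those deformations of $C$ on which $y$
extends to a section $Y$ with $q_i=f_iY$, where $f_1,f_2$ are functions on the
base. In suitable coordinates, every such deformation satisfies an identity
\[
  x_1U_2-x_2U_1=f_1^2\,Y^2-f_2\,x_3^2\,Y,
\]
with $U_1,U_2$ vanishing on $C$. We show that $x_3^2y$, and also $y^2$ if
$g>2d-12$, lies outside the ideal $(x_1,x_2)$ of $\bigoplus_mH^0(\cO_C(m))$.
The first fact rules out the direction $f_2$. The second, in a slightly more
precise form, rules out the direction $f_1$.

No \v Cech cocycle, cup product or obstruction class has to be computed. These
computations are the core of the proof in \cite{Nasu25}, which is the only
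earlier proof we know. Its last step has a gap, which we locate in
Remark~\ref{rmk:gap}. In Remark~\ref{rmk:check} we confirm by an independent
dimension count that $\overline W$ is not a component in case (2).

Several ingredients are borrowed. The description of $y$ by a section on $S$
with a pole along a line is the idea of \cite{Nasu06,MN09}. The section
$\theta$ used for it is that of \cite[\S4.1]{Nasu25}, an unprojection variable
in the sense of \cite{PR04}. The count of $\dim W$ follows
\cite{Kleppe87,Nasu25}. The product relations in Lemma~\ref{lem:local} are a
version, valid to all orders, of the factorization of obstructions through the
Rao module, used for curves in $\PP^3$ by Walter, Fl\o ystad \cite{Floystad93}
and Kleppe \cite{Kleppe06} (see also \cite{MDP90}).

In \S\ref{sec:prelim} we translate \eqref{eq:hyp} into geometry and make the
reduction just described. In \S\ref{sec:main} we derive the identity and prove
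Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Notation and Conventions.}
The ground field $k$ is algebraically closed of characteristic zero. The
hyperplane class of $S$ is $H=-K_S$. We put
\[
  R_m:=H^0(C,\cO_C(m)),\qquad r:=g-2d+13,
\]
so that the two cases of the theorem are $r\ge2$ and $r=1$. Near a point,
sections of line bundles are treated as functions by means of local
trivializations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors on quartic del Pezzo surfaces}

We use the following standard facts (see \cite[Chapter~8]{Dolgachev12} for the
general theory).
\begin{itemize}
\item[(F1)] The irreducible curves of negative self-intersection on $S$ are
its lines, and they are $(-1)$-curves. Every nef divisor on $S$ is base point
free \cite[Theorem~III.1]{Harbourne97}.
\item[(F2)] For a line $E\subset S$, the net $|H-E|$ defines a morphism
$S\to\PP^2$. It is the blow-down of the five lines meeting $E$, and it maps
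$E$ isomorphically onto a conic.
\item[(F3)] Contracting a line of $S$ gives a quintic del Pezzo surface, on
which every effective divisor is linearly equivalent to a sum of lines
\cite[\S3]{BP04}.
\end{itemize}
We also have $h^0(\cO_S(2))=13$ and $H^1(\cO_S(m))=0$ for all $m$. Restriction
to a line $\ell$ then gives $h^0(S,2H+\ell)=15$.

\begin{lem}\label{lem:divisors}
Let $C\subset S$ be a smooth connected curve satisfying \eqref{eq:hyp}.
\begin{enumerate}
\item $\dim R_2=14$ and $h^1(\cO_C(2))=h^0(S,C-3H)=r\ge1$. In particular
$d\ge12$.
\item $C$ is very ample on $S$, and $C.E=1$ for some line $E$.
\item Some member of $|C-3H|$ contains $E$ with multiplicity exactly $2$. If
$r\ge2$, another contains $E$ with multiplicity exactly $3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $d>8$, every quadric through $C$ contains $S$. So
$\dim R_2=13+h^1(\cI_C(2))=14$, and $h^1(\cO_C(2))=r$ by Riemann--Roch. The
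sequence
\[
  0\to\cO_S(-3)\to\cO_S(C-3H)\to K_C(-2)\to0
\]
shows that $h^0(S,C-3H)=h^1(\cO_C(2))$.

(2) The divisor $C-2H$ is effective and big by (1), and $H^1(S,2H-C)\ne0$
because $H^0(\cO_S(2))\to R_2$ is not surjective. By Kawamata--Viehweg
vanishing $C-2H$ is not nef, so $C.E\le1$ for some line $E$. No line $\ell$ is
disjoint from $C$. Otherwise the $15$-dimensional space $H^0(S,2H+\ell)$ would
map to $R_2$, and injectively, because $(2H+\ell).H=9<d$. Hence $C.E=1$ and
$C-H$ is nef. By (F1), $C=(C-H)+H$ is very ample.

(3) Let $S\to S'$ contract $E$ to a point $o$. No line of $S'$ passes through
$o$, as $S$ has no $(-2)$-curve. Since $(C-3H).E=-2$, every member of $|C-3H|$
contains $2E$, and $C-3H-2E$ is the pull-back of a class with $h^0=r$ on $S'$.
Represent that class by a sum of lines, using (F3). This gives the first
member.

If $r\ge2$, two distinct lines of the sum meet, since a divisor supported on
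disjoint lines does not move. Their sum moves in a pencil of conics. The conic
through $o$ is smooth, since $o$ is on no line. Substituting it for the two
lines gives the second member.
\end{proof}

\subsection{Maximal families}

The bundle $N_{C/S}=K_C(1)$ has $h^1=0$ and $h^0=d+g-1$. So the scheme of pairs
$C\subset S$, with $C$ smooth and connected of degree $d$ and genus $g$, is
smooth of relative dimension $d+g-1$ over the $26$-dimensional variety of
surfaces $S$. For $d>8$ we recover $S$ from the pencil $H^0(\cI_C(2))$. The
maximal irreducible families $W$ are therefore the images of the connected
components of this scheme. Each has dimension $n=d+g+25$, and if it contains
$C$ then it contains every smooth connected member of $|C|$.

\begin{lem}\label{lem:family}
Suppose that $C\in W$ satisfies \eqref{eq:hyp}.
\begin{enumerate}
\item Every smooth member of $|C|$ satisfies \eqref{eq:hyp}, and so does a
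general member of $W$.
\item $h^0(N_{C/\PP^4})=n+2$ and $h^1(N_{C/\PP^4})=2r$. If $q_1,q_2$ define
$S$, the map $H^0(N_{C/\PP^4})\to R_2^{\oplus2}$,
$\alpha\mapsto(\alpha(q_1),\alpha(q_2))$, is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim holds because $h^1(\cI_C(2))=h^1(S,2H-C)$. Let
$C'\subset S'$ be general in $W$. The line $E$ deforms with $S$, since
$H^1(N_{E/S})=0$. So $S'$ contains a line $E'$ with $C'.E'=1$. The sections of
$\cO_{S'}(2H+E')$ vanishing at $C'\cap E'$ inject into $H^0(\cO_{C'}(2))$.
Thus $h^0(\cO_{C'}(2))\ge14$, and equality holds by semicontinuity.

(2) Take the cohomology of
$0\to K_C(1)\to N_{C/\PP^4}\to\cO_C(2)^{\oplus2}\to0$.
\end{proof}

\subsection{Relations in the local ring}

Let $C$ satisfy \eqref{eq:hyp}. Let $A$ be the completed local ring of
$\Hilb\PP^4$ at $[C]$, and $\cC_A\to\Spec A$ the universal curve. Fix equations
$q_1,q_2$ of $S$, and an element $y\in R_2$ that is not the restriction of a
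quadric.

\begin{lem}\label{lem:local}
There are minimal generators $s_1,\dots,s_n,f_1,f_2$ of $\fm_A$ and elements
$\phi_1,\dots,\phi_r\in\fm_A$ with the following properties.
\begin{enumerate}
\item $f_i\phi_l=0$ for all $i$ and $l$.
\item Over $B:=A/(s_1,\dots,s_n,\phi_1,\dots,\phi_r)$, the section $y$ extends
to a section $Y\in H^0(\cC_B,\cO(2))$, and $q_i=f_iY$ on $\cC_B$.
\item A fibre of $\cC_A$ has $h^0(\cO(2))\ge14$ exactly when all $\phi_l$
vanish at its base point. It lies on two independent quadrics exactly when
$f_1$ and $f_2$ vanish there.
\end{enumerate}
\end{lem}

\begin{proof}
By cohomology and base change \cite[\S5]{MumfordAV}, there is a map
$\delta\colon K^0\to K^1$ of finite free $A$-modules such that
$H^0$ and $H^1$ of $\cO_{\cC_A}(2)\otimes_AM$ are the kernel and cokernel of
$\delta\otimes M$, functorially in the $A$-module $M$. After removing trivial
summands we have $\delta\otimes k=0$. Then $K^0\otimes k=R_2$, and $K^1=A^r$.

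Complete $q_1,q_2$ to a basis of the quadrics by $G_1,\dots,G_{13}$. Every
quadric defines an element of $\ker\delta$. The $G_j$, together with a lift
$Y\in K^0$ of $y$, form a basis of $K^0$. Write
\[
  q_i=\sum_{j=1}^{13}s_{ij}G_j+f_iY,\qquad \delta(Y)=(\phi_1,\dots,\phi_r).
\]
All the coefficients lie in $\fm_A$. Applying $\delta$ to the first equation
gives (1), and (3) is read off from the two equations.

On the first order deformation given by $\alpha\in H^0(N_{C/\PP^4})$, the
quadric $q_i$ restricts, up to sign, to $t\,\alpha(q_i)$. So the $28$ elements
$s_{ij},f_i$ are independent in $\fm_A/\fm_A^2$ by
Lemma~\ref{lem:family}(2). Extend the $s_{ij}$ to $s_1,\dots,s_n$ so that
$s_1,\dots,s_n,f_1,f_2$ is a basis of this space. Over $B$ both $\delta$ and
the $s_{ij}$ vanish, which gives (2).
\end{proof}

\section{Obstructions and components of $\Hilb\PP^4$}\label{sec:main}

\subsection{A section with a pole}\label{subsec:pole}

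Take $C\in W$ satisfying \eqref{eq:hyp}, and let $E$ be as in
Lemma~\ref{lem:divisors}, with equation $e\in H^0(S,E)$. By
Lemma~\ref{lem:divisors}(3), the bundle $\cO_S(C-3H)$ has sections
\[
  e^2\tau_2\quad\text{and, if $r\ge2$,}\quad e^3\tau_3,
  \qquad\text{with }\tau_i|_E\ne0 .
\]
Since $(C-3H-3E).E=1$, the section $\tau_3|_E$ has a single zero $p_0$. For
$p\in E$, let $\Gamma_p$ be the member of $|H-E|$ that cuts out $p+p_0$ on
$E$. It exists and is unique by (F2).

Choose a point $p\in E$ on no other line, and replace $C$ by a general member
of $|C|$ through $p$. As $|C|$ is very ample, the new curve is smooth and
connected, and
\begin{itemize}
\item[(a)] the point $p=C\cap E$ lies on no line other than $E$;
\item[(b)] if $r\ge2$, then $C$ meets $\Gamma_p$ transversally at $p$.
\end{itemize}
Let $b\in H^0(S,C)$ be the equation of $C$, and $\fm_p$ the maximal ideal of
$\cO_{S,p}$.

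Choose a basis $u_0,u_1,u_2$ of $H^0(S,H-E)$ with $u_1(p)=u_2(p)=0$. By (a)
and (F2), the sections $u_1,u_2$ are local coordinates at $p$ and have no
other common zero. Define linear forms
\[
  x_j:=eu_j\qquad(j=0,1,2).
\]
Then $\Pi=\{x_1=x_2=0\}$ is the tangent plane of $S$ at $p$. Choose $x_3$ so
that $\{x_1=x_2=x_3=0\}$ is the tangent line of $C$ at $p$, and $x_4$ so that
$x_4(p)\ne0$. Since $C$ is transversal to $E$, the forms $x_0,\dots,x_4$ are
coordinates on $\PP^4$. Note that $x_3$ and $b$ span the same line in
$\fm_p/\fm_p^2$, and that each cuts out the divisor $p$ on $E$.

A quadric through $S$ restricts on $\Pi$ to a form that vanishes on $E$ and is
singular at $p$, that is, to a combination of $x_0x_3$ and $x_0^2$. This
restriction map is injective. Indeed, suppose that $x_1l_2-x_2l_1$ vanishes on
$S$, with $l_1,l_2$ linear. Then $l_1/u_1=l_2/u_2$ is a regular section of
$\cO_S(E)$, hence a constant multiple of $e$, and so $x_1l_2-x_2l_1$ is the
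zero polynomial. We may therefore choose the equations of $S$ so that
\[
  q_1\equiv x_0x_3,\qquad q_2\equiv x_0^2\pmod{(x_1,x_2)}.
\]
Consequently there are linear forms $a_1,a_2$ and quadrics $\Delta_1,\Delta_2$
with
\begin{align}
  q_1&=x_0x_3+x_1a_2-x_2a_1,\label{eq:a}\\
  x_3q_2-x_0q_1&=x_1\Delta_2-x_2\Delta_1.\label{eq:Delta}
\end{align}

On $S$ we get $u_1\Delta_2=u_2\Delta_1$, so $\Delta_j=\theta u_j$ for some
$\theta\in H^0(S,H+E)$. If $\theta=el$ with $l$ linear, then each
$\Delta_j-lx_j$ is a combination of $q_1$ and $q_2$. In that case
\eqref{eq:Delta} becomes a nontrivial linear syzygy between $q_1$ and $q_2$,
which is impossible. Hence $\theta|_E\ne0$. As $(H+E).E=0$, the section
$\theta$ has no zero on $E$. Put
\[
  y:=\frac{\theta x_3}{e}\Big|_C .
\]
On $C$, the only zero of $e$ is a simple one at $p$, where $x_3$ vanishes at
least doubly. Thus
\begin{equation}\label{eq:y}
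  y\in R_2,\qquad y(p)=0,\qquad x_jy=x_3\Delta_j\ \text{ on }C\quad(j=1,2).
\end{equation}
Moreover $y$ is not the restriction of a quadric $G$. Otherwise
$\theta x_3-eG$ would be a nonzero section of $\cO_S(2H+E)$ vanishing on $C$,
although $d>9$.

\subsection{Obstructions from a polynomial identity}

Put $J:=x_1R_3+x_2R_3\subset R_4$.

\begin{lem}\label{lem:key}
\begin{enumerate}
\item $x_3^2y\notin J$.
\item If $r\ge2$, then $y^2+\lambda x_3^2y+\mu x_0x_4y\notin J$ for all
$\lambda,\mu\in k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the element in question. In the two cases put, respectively,
\begin{align*}
  \sigma&=e^2\tau_2, & v&=\tau_2\theta x_3^3;\\
  \sigma&=e^3\tau_3, & v&=\tau_3\bigl(\theta^2x_3^2+\lambda e\theta x_3^3
       +\mu e^2\theta u_0x_3x_4\bigr).
\end{align*}
Then $v\in H^0(S,C+H-E)$, and $\sigma w=ev$ on $C$.

Suppose that $w=x_1z_1+x_2z_2$ with $z_j\in R_3$. Since $H^1(\cO_S)=0$, the
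section $\sigma z_j$ of $\cO_C(C)$ lifts to $\cO_S(C)$. The lift vanishes at
$p$, and $C.E=1$, so after subtracting a multiple of $b$ it vanishes on $E$.
Write it as $eZ_j$. Then $Z_j(p)=0$, because $e^2$ divides $\sigma$. The
section $v-e(u_1Z_1+u_2Z_2)$ vanishes on $C$, so it equals $bu$ for some
$u\in H^0(S,H-E)$. Therefore
\begin{equation}\label{eq:bu}
  v|_E=(bu)|_E\qquad\text{and}\qquad v\equiv bu\pmod{\fm_p^3}.
\end{equation}

(1) Here $v\in\fm_p^3$, so $u\in\fm_p^2$. As $u$ is a combination of the unit
$u_0$ and the local coordinates $u_1,u_2$, this forces $u=0$. But $v|_E\ne0$,
which contradicts \eqref{eq:bu}.

(2) Here $v$ agrees with $\tau_3\theta^2x_3^2$ both on $E$ and modulo
$\fm_p^3$. By the first part of \eqref{eq:bu}, the divisor of $u|_E$ is
$p+p_0$. So $u$ is the equation of $\Gamma_p$. By the second part, $u$ is a
multiple of $b$ modulo $\fm_p^2$. This contradicts (b).
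\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\cC$ be a deformation of $C$ in $\PP^4$ over $k[t]/(t^{m+1})$. Suppose
that $y$ extends to $Y\in H^0(\cO_{\cC}(2))$, and that $q_i=f_iY$ on $\cC$
with $f_1,f_2\in(t)$.
\begin{enumerate}
\item If $m=1$, then $f_2=0$.
\item If $m=2$ and $r\ge2$, then $f_1\ne t$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=1,2$ define a section of $\cO_{\cC}(3)$ by
\[
  U_j:=x_jY-x_3\Delta_j+f_1a_jY .
\]
By \eqref{eq:Delta} and \eqref{eq:a},
\[
  x_1U_2-x_2U_1=x_3(x_0q_1-x_3q_2)+f_1(q_1-x_0x_3)Y.
\]
Substituting $q_i=f_iY$, we obtain
\begin{equation}\label{eq:identity}
  x_1U_2-x_2U_1=f_1^2Y^2-f_2x_3^2Y .
\end{equation}
By \eqref{eq:y} each $U_j$ vanishes on $C$. By flatness,
$U_j\equiv tz_j\pmod{t^2}$ with $z_j\in R_3$.

(1) Write $f_2=\lambda t$. Then \eqref{eq:identity} reads
$x_1z_2-x_2z_1=-\lambda x_3^2y$, and $\lambda=0$ by Lemma~\ref{lem:key}(1).

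(2) Suppose that $f_1=t$. By (1) we have $f_2=\lambda t^2$ for some
$\lambda\in k$, and $x_1z_2=x_2z_1$. We shall correct $U_j$ so that it becomes
divisible by $t^2$.

Each of $x_j,x_3,\Delta_j,Y,t$ vanishes at $p$. So $U_j$ lies in the square of
the maximal ideal of $\cO_{\cC,p}$. The element $t$ does not, because $\cC$ is
smooth over the base. Hence $z_j(p)=0$. The common zeros of $x_1$ and $x_2$ on
$C$ form the divisor $2p$. So the rational section $z_1/x_1=z_2/x_2$ of
$\cO_C(2)$ has at most a simple pole at $p$, and no other pole. Since
$\theta x_4/e$ has exactly a simple pole at $p$, our section equals
$z+\mu\theta x_4/e$ for some $z\in R_2$ and $\mu\in k$. That is,
\[
  z_j=x_jz+\mu x_4\Delta_j\qquad(j=1,2).
\]
The space $R_2$ is spanned by $y$ and the quadrics, so $z$ extends to a section
$\tilde z$ on $\cC$. Then
\[
  U_j-t(x_j\tilde z+\mu x_4\Delta_j)=t^2z_j'\qquad\text{with }z'_j\in R_3 .
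\]
Now \eqref{eq:identity} and \eqref{eq:Delta} give
\begin{align*}
  t^2(x_1z_2'-x_2z_1')
  &=t^2Y^2-\lambda t^2x_3^2Y-t\mu x_4(x_3q_2-x_0q_1)\\
  &=t^2\bigl(y^2-\lambda x_3^2y+\mu x_0x_4y\bigr).
\end{align*}
Since $t^2\cO_{\cC}\simeq\cO_C$, this contradicts Lemma~\ref{lem:key}(2).
\end{proof}

\subsection{Non-reduced and embedded components}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:local} to the curve $C$ and the sections $q_1,q_2,y$ of
\S\ref{subsec:pole}. Write $(s)$ for $(s_1,\dots,s_n)$. By
Proposition~\ref{prop:obstruction}(1), every local $k$-homomorphism
$B\to k[t]/(t^2)$ kills $f_2$. Hence
\begin{equation}\label{eq:f2}
  f_2\in\fm_B^2 ,
\end{equation}
and $B$ is a quotient of $k[[t]]$ by $t\mapsto f_1$.

(1) Let $r\ge2$. By Proposition~\ref{prop:obstruction}(2), $B$ is a proper
quotient of $k[[t]]$, so it is Artinian. The maximal ideal of $A/(s)$ is
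$(f_1,f_2)$, and it annihilates the $\phi_l$. So the kernel of $A/(s)\to B$
has square zero, and $A/(s)$ is Artinian too. Thus $\dim A\le n=\dim W$, and
$\overline W$ is an irreducible component. By Lemma~\ref{lem:family}, the
tangent space of $\Hilb\PP^4$ at a general point of $W$ has dimension $n+2$.
So this component is generically non-reduced.

(2) Let $r=1$. Write $A=P/I$, where $P=k[[s_1,\dots,s_n,f_1,f_2]]$ and
$I\subset\fm_P^2$. Since $H^1(N_{C/\PP^4})$ is an obstruction space, we have
\[
  \dim I/\fm_PI\le h^1(N_{C/\PP^4})=2
\]
(see \cite[\S\S6 and 11]{Hartshorne10}). Let $\phi\in P$ lift $\phi_1$. By
\eqref{eq:f2},
\begin{equation}\label{eq:phi}
  f_2\in(s)+(\phi)+\fm_P^2,
\end{equation}
so $\phi\notin\fm_P^2$. The elements $f_1\phi,f_2\phi$ of $I$ are therefore
linearly independent modulo $\fm_P^3$, which contains $\fm_PI$. By Nakayama's
lemma,
\[
  I=(f_1\phi,\,f_2\phi).
\]

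By Lemma~\ref{lem:family}(1) and semicontinuity, every member of $\overline W$
lies on two independent quadrics and has $h^0(\cO(2))\ge14$. By
Lemma~\ref{lem:local}(3), the functions $f_1,f_2,\phi$ vanish on the preimage
of $\overline W$ in $\Spec A$. That preimage has dimension $n$, so it is all of
$V(f_1,f_2)=\Spec k[[s_1,\dots,s_n]]$. Hence $\phi=c_1f_1+c_2f_2$ with
$c_i\in P$, and $c_2$ is a unit by \eqref{eq:phi}. We can thus use $\xi=f_1$
and $\eta=\phi$ as variables in place of $f_1,f_2$. Then
\[
  I=(\xi\eta,\eta^2)=(\eta)\cap(\xi,\eta)^2 ,
\]
and $\overline W$ is defined by the embedded prime $(\xi,\eta)$. For $r=1$ we
have assumed of $C$ only \eqref{eq:hyp} and (a). Both persist for nearby
members of $W$, so this description holds at a general member.
\end{proof}

\begin{rmk}\label{rmk:six}
The classes with $g=2d-12$ are easily listed. When $r=1$, no two distinct lines
in the proof of Lemma~\ref{lem:divisors}(3) can meet. So
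$C-3H\sim2E+\sum_{i=1}^cm_i\ell_i$, where $E,\ell_1,\dots,\ell_c$ are disjoint
lines, $m_i\ge1$ and $c\le4$. Riemann--Roch gives
\[
  0=g-2d+12=\chi(S,C-3H)=-\sum_{i}\binom{m_i}{2},
\]
and hence
\[
  C\sim3H+2E+\ell_1+\dots+\ell_c,\qquad(d,g)=(14+c,\,16+2c).
\]
Conversely, such a class is very ample and has $h^0(S,C-3H)=1$, so its smooth
members satisfy \eqref{eq:hyp}. Contracting the $c+1$ lines gives a blow-up of
$\PP^2$ at $4-c$ points or, for $c=3$, possibly $\PP^1\times\PP^1$. We obtain
the six classes below, written by degree and multiplicities on a blow-up of
$\PP^2$ at five points.
\[
\begin{array}{|c|c||c|c|}
\hline
(d,g)&\text{class of }C&(d,g)&\text{class of }C\\
\hline
(14,16)&(9;3,3,3,3,1)&(17,22)&(9;3,2,2,2,1)\\
(15,18)&(9;3,3,3,2,1)&(17,22)&(10;4,4,2,2,1)\\
(16,20)&(9;3,3,2,2,1)&(18,24)&(9;2,2,2,2,1)\\
\hline
\end{array}
\]
These are exactly the exceptions to \cite[Theorem~1.2]{Nasu25}.
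\end{rmk}

\begin{rmk}\label{rmk:gap}
Theorem~1.2 of \cite{Nasu25} is deduced from Theorem~4.4(2) there, which says
that for general $C$ every first order deformation $\alpha$ not tangent to $W$
has a nonzero primary obstruction. At the end of that proof, a nonzero class in
$H^1(\cO_E(-3))\simeq k^2$ is multiplied by a linear form vanishing at $p$. The
product in $H^1(\cO_E(-2))\simeq k$ is claimed to be nonzero because $p$ is
general. But $p$ is fixed once $C$ is chosen, whereas the class runs through
all nonzero elements of $k^2$ as $\alpha$ varies. So the product vanishes for
some $\alpha$. This gap is present for every $r$. For $r=1$, the $\xi$-axis in
Theorem~\ref{thm:main}(2) is an unobstructed direction not tangent to $W$.
\end{rmk}

\begin{rmk}\label{rmk:check}
The following count is not needed for the proof. It confirms the failure for
$r=1$ without using Lemmas~\ref{lem:local} and~\ref{lem:key}, by the method of
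Mumford \cite{Mumford71} and Harris \cite{Harris82} for theta characteristics.

Put $\nu=g-1-d$. Consider triples $(C',L,D)$, where $C'$ is a curve of genus
$g$, $L$ is a line bundle of degree $d$, and $D$ is an effective divisor with
$L^2(D)\simeq K_{C'}$. Their local moduli spaces are smooth of dimension
$3g-3+2\nu$. Let $Z$ be an auxiliary effective divisor of large degree $N$,
disjoint from $D$. The sum of the residues of the square of a section is a
nondegenerate quadratic form on $H^0(L(D+Z)/L(-Z))$, a space of dimension
$2(N+\nu)$. The subspaces $H^0(L(D+Z))$ and $H^0(L/L(-Z))$ are isotropic, of
dimensions $N+\nu$ and $N$, and they meet in $H^0(L)$. So $h^0(L)\ge5$ is the
pull-back of a Schubert condition of codimension $10+5\nu$ on an orthogonal
Grassmannian.

A general $C\in W$ gives such a triple with $L=\cO_C(1)$. Here $h^0(L)=5$,
since $C-H$ is nef and big, and $D$ is unique, since $r=1$. Adding $24$
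parameters for the coordinates of $\PP^4$, we get
\[
  \dim_{[C]}\Hilb\PP^4\ge(3g-3+2\nu)-(10+5\nu)+24=3d+14=\dim W+1 .
\]
\end{rmk}

\end{document}
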